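\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\tB}{\tilde{\mathcal B}}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Slow channels for the Cahn-Hilliard / Allen-Cahn equation]
{A short proof of the slow channel theorems for the one dimensional
Cahn-Hilliard / Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one dimensional Cahn-Hilliard / Allen-Cahn equation with
$\eps$-dependent weights, near a state with $N$ transition layers.
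Antonopoulou, Karali and Tzirakis showed, for Neumann conditions and for a
mass conserving variant, that solutions are attracted to an exponentially thin
channel around a manifold of layered states and then drift exponentially slowly.
We prove both theorems by one short argument, for wider families of weights and
initial data. The quadratic form that defines the channel hardly depends on the
layer positions when the solution is held fixed, so attraction requires only a
crude bound on the velocities. Treating the mass as an $N$-th orthogonality
condition removes the need for any spectral theory of fourth order operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}
Our subject is the motion of transition layers under the mixed equation
\begin{equation}\label{pde}
u_t=-\delta\big(\eps^2u_{xx}-f(u)\big)_{xx}+\mu\big(\eps^2u_{xx}-f(u)\big),
\qquad 0<x<1,\quad t>0 .
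\end{equation}
Here $f=F'$ with $F(u)=\frac14(u^2-1)^2$, the small parameter $\eps$ is the
width of a layer, and the weights $\delta>0$, $\mu\ge0$ may depend on $\eps$.
We impose either the Neumann conditions
\begin{equation}\label{neu}
u_x=u_{xxx}=0\quad\text{at }x=0,1,
\end{equation}
or the mass conserving conditions
\begin{equation}\label{mass}
u_x=0\quad\text{at }x=0,1,\qquad u_{xxx}=0\quad\text{at }x=0,\qquad
\int_0^1u\,dx=M .
\end{equation}
Both problems are semilinear parabolic, the first for $u$ and the second for
$\int_0^xu$, and the nonlinear terms are Lipschitz from bounded subsets of $H^2$
into $L^2$. So solutions are classical for $t>0$, and they continue as long as
$u$ stays bounded in $H^2$, respectively in $H^1$; see \cite[Chapter 3]{H}.

Karali and Katsoulakis \cite{KK} derived an equation of this type for surface
processes in which diffusion competes with adsorption and desorption.
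For the Allen-Cahn equation, exponentially slow motion of layers was established
by Carr and Pego \cite{CP} and by Fusco and Hale \cite{FH}. For the Cahn-Hilliard
equation it is due to Alikakos, Bates and Fusco \cite{ABF} for two layers, and to
Bates and Xun \cite{BX} in general. The method of \cite{CP,BX} is to build a
manifold of approximate equilibria and a thin attracting neighborhood of it, the
\emph{slow channel}. Antonopoulou, Karali and Tzirakis \cite{AKT} carried this
out for \eqref{pde}, with both \eqref{neu} and \eqref{mass}.

A second approach, begun by Bronsard and Kohn \cite{BK}, uses the energy.
Otto and Reznikoff \cite{OR} obtained exponential attraction in this way for the
Allen-Cahn equation, and Scholtes and Westdickenberg \cite{SW} did so for the
periodic Cahn-Hilliard equation. These results allow rough initial data.
They use other coordinates, and do not give the invariance of the channels of
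\cite{AKT}.

\subsection{Main results}
Write $u=u^h+v$, where $u^h$ is the Carr-Pego state with layers at
$h_1<\dots<h_N$. Let $\eps/r$ be the smallest gap, and let
$\alpha\asymp e^{-\sqrt2/r}$ be the strength of the interaction across it.
We keep the coordinates and the quadratic forms $\tA[v]$, $\cA[v]$ of \cite{AKT}.

Section \ref{secN} treats \eqref{neu}. Theorem \ref{mainN} shows that if
$\delta\le c\eps^2\mu$, then every channel $\tA\le\gamma\alpha^2$ with
$\gamma\ge C\eps\mu$ attracts at rate $c\mu$ and can be left only through its
ends. In the narrowest one the layers move with speed $O(\eps\mu\alpha)$.
Section \ref{secM} treats \eqref{mass}. Theorem \ref{mainM} gives the analogous
result for $\mu\le c\delta$ and the channels $\cA\le\gamma\alpha^2$,
$\gamma\ge C\eps^{-1}$, with rate $c\delta$ and speed $O(\delta\eps^{-1}\alpha)$.
These contain the slow channel theorems \cite[Theorems 2.10 and 3.2]{AKT}.
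Remarks \ref{remN} and \ref{remM} compare the hypotheses, including a smallness
condition on $\alpha$ that is implicit in \cite{AKT} and explicit here.
We also recover the coercivity and velocity estimates
\cite[Theorems 2.3, 2.7 and 3.1]{AKT}.

In \cite{AKT}, fine estimates of the velocities, involving five derivatives of
$u^h$, are substituted into the equation for $v$. The mass conserving case also
rests on the spectral and nonlinear estimates of \cite{BX}. Three observations
replace this work.
\begin{enumerate}
\item Regard the quadratic form as a function of $u$ and $h$. Its partial
derivatives in $h$ are small, because the tangent vectors of the manifold almost
lie in the kernel of the linearized operator. So it is enough to bound $dh/dt$ by
a norm of $u_t$.
\item A differential inequality is needed only outside the channel. There the
residual of $u^h$ is small compared with the dissipation, as is every other error
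term.
\item The mass constraint and the $N-1$ conditions of \cite{BX} are $N$
orthogonality conditions on $v$, with a nearly triangular matrix. One coercivity
lemma therefore serves both problems.
\end{enumerate}
The first observation is modeled on the Lipschitz condition of \cite{OR,SW},
where flatness of the energy along the manifold plays the same role. Comparing
the form with a barrier that depends on $h$ goes back to \cite{CP}. Moving
coercivity from one set of orthogonality conditions to another is a familiar
device in the stability theory of solitary waves.

No result of \cite{AKT} or \cite{BX} is used. Apart from the local existence
theory above, we quote only the asymptotics \eqref{period} of the period of an
ordinary differential equation. The properties of $u^h$ and the classical gap
estimate for one layer are proved in the Appendix.

\section{Non mass conserving layer dynamics}\label{secN}

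Fix $N\geq1$ and a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on
$(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. Constants $c,C>0$, and those implied
by $O(\cdot)$, depend only on $N$ and $\chi$. All proofs use the variables
\[
y=x/\eps\in J:=(0,1/\eps),\qquad p=h/\eps .
\]
A prime on a function of $y$ denotes $\partial_y$, and
$\partial_k=\partial/\partial p_k$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$
for the product and norm of $L^2(J)$, and $|\cdot|$ for the maximum norm on
$\mathbb R^N$.

\subsection{The approximate manifold}
For small $a\ge0$ let $\Phi(z,a)$ solve
\[
\Phi_{zz}=f(\Phi),\qquad \Phi(0,a)=0,\qquad \Phi_z(0,a)=(\tfrac12-2a)^{1/2}.
\]
Then $\frac12\Phi_z^2=F(\Phi)-a$ and $|\Phi|<1$. For $a=0$ this is the single
layer $\Theta(z)=\tanh(z/\sqrt2)$. By \cite[Propositions 2.1 and 3.4]{CP}, for
large $\ell$ there is a unique small $a=a(\ell)$ for which the first positive
zero of $\Phi$ is $\ell$. It depends smoothly on $\ell$, and
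\begin{equation}\label{period}
ce^{-\sqrt2\ell}\le a(\ell)\le Ce^{-\sqrt2\ell},\qquad
|a'(\ell)|+|a''(\ell)|\le Ca(\ell).
\end{equation}

The rescaled gaps are $\ell_1=2p_1$, $\ell_j=p_j-p_{j-1}$ for $2\le j\le N$, and
$\ell_{N+1}=2(\eps^{-1}-p_N)$. Put
\[
r=1/\min_j\ell_j,\qquad \Omega_\rho=\{h:\ \ell_j>1/\rho\text{ for all }j\},\qquad
\alpha=\max_ja(\ell_j),\qquad\beta=\alpha^{1/2}.
\]
We always take $h\in\Omega_\rho$ with $\rho\le\rho_0$, a small constant. Then
$\eps\le\rho$ and $\beta\le C\rho$, and $\|g\|_{L^\infty}\le C\|g\|_{H^1}$ on $J$.
By \eqref{period}, $2\log\alpha$ is a Lipschitz function of $p$. Let $C_1$ bound
its Lipschitz constant.

The intervals $I_j=[m_j,m_{j+1}]:=[p_j-\ell_j/2,\,p_j+\ell_{j+1}/2]$,
$1\le j\le N$, partition $J$. The Carr-Pego state is $u^h(x)=U(y)$, where on
$I_j$, with $z=y-p_j$,
\begin{equation}\label{U}
U=(-1)^{j+1}\big[(1-\chi(z))\,\Phi(z,a(\ell_j))+\chi(z)\,\Phi(z,a(\ell_{j+1}))\big].
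\end{equation}
It is smooth in $(y,p)$, and $U'=U'''=0$ on $\partial J$. We set
\begin{gather*}
U_k=\partial_kU,\qquad q=f'(U),\qquad L=-\partial_y^2+q,\qquad R=U''-f(U),\\
\Theta_j(y)=(-1)^{j+1}\Theta(y-p_j),\qquad \psi_j=-\Theta_j'\,\mathbf 1_{I_j}.
\end{gather*}

\begin{lemma}\label{profile}
Let $D$ be a derivative of order at most four in $y$ and at most two in $p$,
possibly the identity. The function equal to $D(U-\Theta_j)$ on each $I_j$ is
$O(\beta)$ in $L^1\cap L^\infty$. In particular, in $L^1\cap L^\infty$ we have
$U_k=\psi_k+O(\beta)$, and $DU=O(1)$ unless $D$ is the identity. Moreover,
\begin{equation}\label{res}
\|R\|_{L^1}+\|R\|_{H^2}+\|LU_k\|\le C\alpha .
\end{equation}
\end{lemma}

The proof is in Section \ref{app1}. For $u=U+v$ we use the notation
\[
b=\|v\|_{H^1},\qquad Q[v]=\int_J(v'^2+qv^2)\,dy,\qquad w=u''-f(u),
\]
and write $Q$ for $Q[v]$. In the original variable,
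\[
\cB:=\int_0^1(\eps^2v_x^2+v^2)\,dx=\eps b^2,\qquad
\cA:=\int_0^1\big(\eps^2v_x^2+f'(u^h)v^2\big)\,dx=\eps Q .
\]
With $\cN=3Uv^2+v^3$ and $b\le1$, the embedding $H^1\subset L^\infty$ gives
\begin{equation}\label{w}
w=R-Lv-\cN,\qquad \|\cN\|_{H^1}\le Cb^2,\qquad\|\cN\|_{H^2}\le Cb\|v\|_{H^2}.
\end{equation}

\subsection{The coordinate system and transverse coercivity}
In both problems the positions are fixed by $N$ conditions
\begin{equation}\label{orth}
\la v,\sigma_j\ra=0,\qquad j=1,\dots,N,
\end{equation}
where $\sigma_j\in L^2(J)$ depends smoothly on $p$. Let
$G_{jk}=\la U_k,\sigma_j\ra$.

\begin{lemma}\label{coord}
Suppose that $G^{-1}=O(1)$, that $\|\sigma_j\|\le\varsigma$ for some
$\varsigma\ge1$, and that $v\in H^1(J)$ satisfies \eqref{orth}.
\begin{itemize}
\item[(a)] If $\alpha\varsigma^2$ is small enough, then $Q\ge0$ and
\[
b\le C\varsigma Q^{1/2},\qquad \|v\|_{L^1}\le C(\varsigma+\eps^{-1/2})Q^{1/2}.
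\]
\item[(b)] If $\|v\|\max_{j,k}\|\partial_k\sigma_j\|$ is small enough, then
\eqref{orth} locally determines $p$ as a smooth function of $u$. Along a
differentiable path $u(s)$, with $\dot p=dp/ds$,
\begin{equation}\label{crude}
|\dot p|\le C\max_j|\la u_s,\sigma_j\ra| .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{profile}, the matrix $\la U_k,\psi_j\ra$ is within $O(\beta)$
of a diagonal matrix with entries $\|\psi_j\|^2\ge c$. So we can write
$v=g+\sum_kd_kU_k$ with $g$ orthogonal to every $\psi_j$. On $I_j$ we have
$q=f'(\Theta_j)+O(\beta)$. Applying Lemma \ref{gap} on each $I_j$ and summing,
we get $Q[g]\ge c\|g\|_{H^1}^2$.

By \eqref{orth}, $(Gd)_j=-\la g,\sigma_j\ra$, and so $|d|\le C\varsigma\|g\|$.
Since $U_k'=0$ on $\partial J$, \eqref{res} gives
\[
Q[v]\ge Q[g]-C\alpha|d|\,(\|g\|+|d|)\ge(c-C\alpha\varsigma^2)\|g\|_{H^1}^2 .
\]
Hence $\|g\|_{H^1}\le CQ^{1/2}$ and $|d|\le C\varsigma Q^{1/2}$. Both bounds
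follow, as $\|g\|_{L^1}\le\eps^{-1/2}\|g\|$.

(b) The derivative of $\la u-U,\sigma_j\ra$ in $p_k$ is
$-G_{jk}+\la v,\partial_k\sigma_j\ra$. This matrix has a bounded inverse, so the
implicit function theorem applies.
\end{proof}

For the Neumann problem, \cite{CP,AKT} take
\begin{equation}\label{tau}
\sigma_j=\chi_jU',\qquad \chi_j(y)=\chi(y-m_j-1)\big[1-\chi(y-m_{j+1}+1)\big].
\end{equation}
The cut-off $\chi_j$ is supported in $I_j$ and equals $1$ except within distance
$2$ of its ends. There $\Theta_j'$, $U'$ and $U''$ are $O(\beta)$, by
\eqref{period} and Lemma \ref{profile}. Since
$L\sigma_j=-\chi_jR'-2\chi_j'U''-\chi_j''U'$, we obtain
\begin{equation}\label{taubounds}
\|\sigma_j+\psi_j\|+\|L\sigma_j\|\le C\beta,\qquad
\|\sigma_j\|_{H^3}+\|\partial_k\sigma_j\|\le C .
\end{equation}
Thus $G$ is nearly diagonal, and Lemma \ref{coord} applies with $\varsigma=C$.
We conclude that $Q\ge cb^2$, and that \eqref{crude} holds when $b$ is small.

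\subsection{Flow near layered equilibria}
Let $\mu>0$. In the time $s=\mu t$, equation \eqref{pde} reads
\begin{equation}\label{scaledN}
u_s=Kw,\qquad K=1-\kappa\partial_y^2,\qquad \kappa=\delta/(\eps^2\mu).
\end{equation}

\begin{proposition}\label{velN}
For the problem \eqref{pde}, \eqref{neu}, as long as $\cB\le c\eps$,
\[
|dh/dt|\le C(\mu+\delta\eps^{-2})(\eps\alpha+\cB)+C\delta\eps^{-3/2}\cB^{1/2}.
\]
\end{proposition}

\begin{proof}
Integration by parts and \eqref{w} give
\[
\la u_s,\sigma_j\ra=\la R-\cN,K\sigma_j\ra-\la v,L\sigma_j\ra+\kappa\la Lv,\sigma_j''\ra .
\]
By \eqref{taubounds}, the last two products are $O(\beta b)$ and $O(b)$.
As $\beta b\le\alpha+b^2$, \eqref{crude} yields
\begin{equation}\label{pN}
|\dot p|\le C(1+\kappa)(\alpha+b^2)+C\kappa b .
\end{equation}
It remains to use $dh/dt=\eps\mu\dot p$.
\end{proof}

\subsection{The slow channel}
The following lemma turns one differential inequality into attraction, invariance
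and a bound on the lifetime. It allows for the variation of $\alpha$ along the
orbit.

\begin{lemma}\label{barrier}
Let $V(s)$ and $p(s)$ be continuous on $[0,S)$, with $\eps p\in\Omega_\rho$, and
let $\Gamma,\omega>0$. Suppose that at positive times with $V>\Gamma\alpha^2$
both are $C^1$ and
\begin{equation}\label{key}
\dot V+C_1V|\dot p|\le-\omega V .
\end{equation}
\begin{itemize}
\item[(a)] The times with $V>\Gamma\alpha^2$, if there are any, form an interval
starting at $0$, on which $e^{\omega s}V$ and $e^{\omega s}V/\alpha^2$ are
non-increasing. Hence $V\le\max\{V(0)e^{-\omega s},\Gamma\alpha^2\}$, and for any
$\Gamma'\ge\Gamma$ the inequality $V\le\Gamma'\alpha^2$ persists once it holds.
\item[(b)] Suppose also that $V\ge0$, that
$|\dot p|\le C_2\big(\alpha+(V/\Gamma)^{1/2}\big)$ for $0<s<S$, and that
$V(0)\le\Gamma(\omega/16C_2)^2$. Then no $\ell_j$ changes by more than $1/2$
before time $c/(C_2\alpha(0))$.
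\end{itemize}
\end{lemma}

\begin{proof}
(a) Where $V>\Gamma\alpha^2$, the locally Lipschitz functions $\log V$ and
$\log(V/\alpha^2)$ have derivatives at most $-\omega$ almost everywhere. So
$V/\alpha^2$ cannot rise from the value $\Gamma$, and the claims follow.

(b) By (a), $|\dot p|\le2C_2\alpha+\frac{\omega}{16}e^{-\omega s/2}$, and the last
term has integral at most $1/8$. While $|p-p(0)|\le1/4$ we have
$\alpha\le C\alpha(0)$. So $|p-p(0)|$ cannot reach $1/4$ before time
$c/(C_2\alpha(0))$.
\end{proof}

The forms used in \cite{AKT} for the Neumann problem are
\begin{align*}
\tA&=\mu\cA+\delta\int_0^1\Big(\eps^2v_{xx}^2+f'(u^h)v_x^2
-\tfrac12\big(f'(u^h)\big)_{xx}v^2\Big)dx,\\
\tB&=\mu\cB+\delta\int_0^1\big(\eps^2v_{xx}^2+v_x^2+v^2\big)\,dx .
\end{align*}
We call the set where $h\in\Omega_\rho$ and $\tA\le\gamma\alpha^2$ the
\emph{$\gamma$-channel}. Its \emph{ends} are where $h$ meets
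$\partial\Omega_\rho$, that is, where a gap has shrunk to $\eps/\rho$.

\begin{theorem}\label{mainN}
There are constants $c_0,\rho_0,C_*>0$ with the following property. Let
$\delta\le c_0\eps^2\mu$, $\rho\le\rho_0$ and $\gamma\ge C_*\eps\mu$. Let $u$
solve \eqref{pde}, \eqref{neu}, with initial coordinates \eqref{orth},
\eqref{tau} satisfying $h\in\Omega_\rho$ and $\tB\le c_0\eps\mu$. Then $u$ and its
coordinates exist up to the first time $T\le\infty$ at which $h$ reaches
$\partial\Omega_\rho$, and on $[0,T)$ the following hold.
\begin{itemize}
\item[(i)] $c\tB\le\tA\le C\tB$.
\item[(ii)] While $u$ is outside the $\gamma$-channel, $e^{c\mu t}\tA$ and
$e^{c\mu t}\tA/\alpha^2$ are non-increasing. Once $u$ is in the channel, it stays
there.
\item[(iii)] In the channel, $|dh/dt|\le C(\eps\mu\gamma)^{1/2}\alpha$.
\item[(iv)] If $\min_j\ell_j(0)\ge1/\rho+1$, then $T\ge c/(\mu\alpha(0))$.
\end{itemize}
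\end{theorem}

\begin{proof}
Put $V=\tA/(\eps\mu)$. Since $v'=q'=0$ on $\partial J$,
\[
V=Q+\kappa\int_J\big(v''^2+qv'^2-\tfrac12q''v^2\big)\,dy=\la Lv,Kv\ra .
\]
As $q$ and $q''$ are bounded,
\begin{equation}\label{coerN}
(c-C\kappa)b^2+\kappa\|v''\|^2\le V\le C(1+\kappa)b^2+\kappa\|v''\|^2 .
\end{equation}
For small $\kappa$ this proves (i).

For $s>0$ let $X=\|KLv\|$. The functions $v$, $Kv$, $Lv$, $U_k$ and $u_s$ all have
zero derivative on $\partial J$, so $K$ and $L$ act symmetrically on them. We have
$V\le X\|v\|$ and $\|Lv\|\le X$, which with \eqref{coerN} give
\begin{equation}\label{XN}
V\le bX,\qquad V^{1/2}+\|v\|_{H^2}\le CX .
\end{equation}

Let $\zeta$ be a small constant, to be fixed below, and put $\Gamma=\zeta^{-2}$.
Consider a time at which $\kappa,b,\alpha\le\zeta$ and $V>\Gamma\alpha^2$. Then
$\alpha\le C\zeta X$. By \eqref{scaledN}, \eqref{w}, \eqref{res} and
\eqref{crude},
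\begin{equation}\label{usN}
\|u_s+KLv\|=\|K(R-\cN)\|\le C(\alpha+bX)\le C\zeta X,\qquad |\dot p|\le CX .
\end{equation}
Now regard $V$ as a function of $u$ and $p$. The chain rule gives
\[
\dot V=\la KLv+LKv,u_s\ra+\sum_k\dot p_k\,\partial_kV .
\]
The commutator $LKv-KLv=\kappa(2q'v'+q''v)$ has norm $O(\zeta X)$. At fixed $u$,
\[
\partial_kV=-\la LU_k,Kv+v\ra+\kappa\la Lv,U_k''\ra+\la f''(U)U_kv,Kv\ra ,
\]
and the three terms are $O(\alpha X)$, $O(\kappa X)$ and $O(bX)$. Also
$V\le\zeta X$. Therefore
\[
\dot V+C_1V|\dot p|\le-(2-C\zeta)X^2\le-X^2\le-cV,
\]
once $\zeta$ is fixed small enough. This is \eqref{key} with $\omega=c$.

Take $C_*=\Gamma$, and let $[0,S)$ be the largest interval on which the solution
and its coordinates exist with $h\in\Omega_\rho$ and $b<\zeta$. Lemma
\ref{barrier}(a) gives (ii) on this interval, and
$V\le\max\{Cc_0,\Gamma\alpha^2\}$. For small $c_0$ and $\rho_0$ it follows that
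$b\le\zeta/2$, and $u$ stays bounded in $H^2$. By \eqref{pN},
\[
|\dot p|\le C(\alpha+V^{1/2}).
\]
So, by Lemma \ref{coord}(b), the interval can end only when $h$ reaches
$\partial\Omega_\rho$. The last inequality gives (iii), and with Lemma
\ref{barrier}(b) it gives (iv).
\end{proof}

\begin{remark}\label{remN}
Theorem 2.10 of \cite{AKT} assumes $\eps^2\mu\ge C_0\delta$ and
$\delta^2\eps^{-6}\le c\eta(\delta+\mu)$, where $0<\eta\le C\mu$. These force
$\kappa=O(\eps)$. Its nearness condition forces $\tB=o(\eps^3\mu)$. Its decay rate
is $c\eta$, and its channel is a $\gamma$-channel with $\gamma$ a large constant
multiple of
\[
(\delta^2\eps^{-3}+\mu^2\eps+\eps^{-4})/\eta\ge c\eps\mu .
\]
So it is contained in Theorem \ref{mainN}. The bound of Proposition \ref{velN} is
at most a constant times that of \cite[Theorem 2.7]{AKT}, from which the explicit
speeds there are read off. The lower bound in \eqref{coerN} gives
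\cite[Theorem 2.3]{AKT}.
\end{remark}

\section{Mass conserving layer dynamics}\label{secM}

We turn to \eqref{mass}. Write $\tilde g(y)=\int_0^yg$, and put
$s=\delta t/\eps^2$ and $\theta=\eps^2\mu/\delta$. Then $u_s=-w''+\theta w$ and
$w'(0)=0$, so
\begin{equation}\label{scaledM}
\tilde u_s=-w'+\theta\tilde w,\qquad \tilde u_s=0\quad\text{on }\partial J .
\end{equation}
For $b\le1$, integrating $w=v''+R-[f(U+v)-f(U)]$ gives
\begin{equation}\label{wt}
\|\tilde w-v'\|_{L^\infty}\le C(\alpha+\|v\|_{L^1}).
\end{equation}

\subsection{The coordinate system}
In \cite{BX,AKT} the state $u^h$ is required to have mass $M$, and $\tilde v$ is
required to be orthogonal to
\[
E_j=\tilde U_j+\tilde U_{j+1}-\eps y\int_J(U_j+U_{j+1}),\qquad j=1,\dots,N-1 .
\]
(Their definition also has cubic terms, whose purpose is to make $E_j''$ vanish on
$\partial J$. These terms are zero, because $U_k'=0$ there.) Equivalently, $v$
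satisfies \eqref{orth} with
\begin{equation}\label{sigM}
\sigma_j(y)=\frac1{\ell_{j+1}}\int_y^{1/\eps}E_j\quad(j<N),\qquad\sigma_N=1,
\end{equation}
since $\la g,\sigma_j\ra=\la\tilde g,E_j\ra/\ell_{j+1}$ for $j<N$ and any $g$.

\begin{lemma}\label{coordM}
Let $\alpha\le\eps^2$. Then $\|E_j\|_{L^1}+\|E_j\|^2\le C\ell_{j+1}$, and for $v$
satisfying \eqref{orth}, \eqref{sigM},
\begin{equation}\label{coerM}
b+\|v\|_{L^1}\le C\eps^{-1/2}Q^{1/2}.
\end{equation}
If also $b\le c\eps^{3/2}$, the conclusions of Lemma \ref{coord}(b) hold.
\end{lemma}

\begin{proof}
Integrating $U_k=\psi_k+O(\beta)$ gives the pointwise estimate
\begin{equation}\label{step}
\tilde U_k=2(-1)^k\mathbf 1_{\{y>p_k\}}+O\big(e^{-|y-p_k|}+\beta\big),\qquad
\int_JU_k=2(-1)^k+O(\beta).
\end{equation}
Since $\beta\le\eps$, the error in $\tilde U_k$ is $O(1)$ in $L^1\cap L^\infty$.
Hence $E_j=2(-1)^j\mathbf 1_{(p_j,p_{j+1})}+O(1)$ in the same sense. This gives the
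bounds on $E_j$, and
\[
G_{jk}=4(-1)^{j+k}\mathbf 1_{\{k\le j\}}+O(\rho)\quad(j<N),\qquad
G_{Nk}=2(-1)^k+O(\rho).
\]
So $G$ is close to a fixed invertible triangular matrix. Each $\sigma_j$ is
bounded, so Lemma \ref{coord}(a) applies with $\varsigma=C\eps^{-1/2}$; note that
$\alpha\varsigma^2\le C\eps\le C\rho$. Finally, $\partial_kE_j$ is bounded by
Lemma \ref{profile}. Therefore $\partial_k\sigma_j=O(\eps^{-1})$ pointwise, and
$\|\partial_k\sigma_j\|\le C\eps^{-3/2}$.
\end{proof}

\subsection{Flow near layered equilibria}

\begin{proposition}\label{velM}
For the problem \eqref{pde}, \eqref{mass}, as long as $\alpha\le\eps^2$ and
$\cB\le c\eps^4$,
\[
|dh/dt|\le C\delta(\eps^{-1}\alpha+\eps^{-2}\cB)+C\mu(\eps\alpha+\cB^{1/2}).
\]
\end{proposition}

\begin{proof}
We have $\la u_s,\sigma_N\ra=0$. For $j<N$, since $E_j=0$ on $\partial J$,
\[
\ell_{j+1}\la u_s,\sigma_j\ra=\la w,E_j'\ra+\theta\la\tilde w,E_j\ra .
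\]
By \eqref{step}, $E_j'$ is $U_j+U_{j+1}$ plus a constant of size $O(\eps\beta)$.
Now
\[
\la w,U_k\ra=\la R-\cN,U_k\ra-\la v,LU_k\ra=O(\alpha+b^2),
\]
while \eqref{wt} gives $\eps\beta|\int_Jw|\le C(\alpha+\beta b)\le C(\alpha+b^2)$.
We estimate $\la\tilde w,E_j\ra$ by \eqref{wt} and the bounds on $E_j$. Then
\eqref{crude} yields
\begin{equation}\label{pM}
|\dot p|\le C(\alpha+b^2)+C\theta(\alpha+b+\|v\|_{L^1}).
\end{equation}
It remains to use $dh/dt=\delta\eps^{-1}\dot p$ and
$\|v\|_{L^1}\le\eps^{-1/2}b$.
\end{proof}

\subsection{The slow channel}
In this section the $\gamma$-channel is the set where $h\in\Omega_\rho$ and
$\cA\le\gamma\alpha^2$, in the coordinates \eqref{orth}, \eqref{sigM}. Note that
$\cA\le C\cB$ always.

\begin{theorem}\label{mainM}
There are constants $c_0,c_1,\rho_0,C_*>0$ with the following property. Let
$0\le\mu\le c_0\delta$, $\rho\le\rho_0$ and $\gamma\ge C_*\eps^{-1}$, and let $u$
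solve \eqref{pde}, \eqref{mass}.
\begin{itemize}
\item[(i)] Suppose that on $[0,T)$ the solution has continuous coordinates with
$h\in\Omega_\rho$ and $\cB\le c_0\eps^4$. While $u$ is outside the
$\gamma$-channel, $\cB\le C\eps^{-1}\cA$, and $e^{c\delta t}\cA$ and
$e^{c\delta t}\cA/\alpha^2$ are non-increasing. Once $u$ is in the channel, it
stays there up to time $T$.
\item[(ii)] Suppose that $\alpha\le c_1\eps^3$ on $\Omega_\rho$, and that
initially $h\in\Omega_\rho$ and $\cB\le c_1\eps^5$. Then $u$ and its coordinates
exist, and the hypothesis of (i) holds, up to the first time $T\le\infty$ at which
$h$ reaches $\partial\Omega_\rho$. In the channel,
\[
|dh/dt|\le C\delta(\gamma/\eps)^{1/2}\alpha .
\]
If $\min_j\ell_j(0)\ge1/\rho+1$, then $T\ge c\eps^2/(\delta\alpha(0))$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\zeta$ be a small constant and put $\Gamma=(\zeta\eps)^{-2}$. Consider a
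time $s>0$ at which
\[
\theta\le\zeta\eps^2,\qquad b\le\zeta\eps^{3/2},\qquad Q>\Gamma\alpha^2 .
\]
Then $\alpha\le C\zeta\eps b\le\eps^2$, so Lemma \ref{coordM} applies. In
particular $p$ is $C^1$ near this time. Let $X=\|(Lv)'\|$. Since $\tilde v=0$ on
$\partial J$, \eqref{coerM} gives
\[
Q=-\la(Lv)',\tilde v\ra\le\eps^{-1/2}X\|v\|_{L^1}\le C\eps^{-1}XQ^{1/2}.
\]
Consequently
\begin{equation}\label{XM}
Q^{1/2}\le C\eps^{-1}X,\qquad b+\|v\|_{L^1}\le C\eps^{-3/2}X,\qquad
\alpha+b^2\le C\zeta X .
\end{equation}
By \eqref{wt} and \eqref{XM}, $\|\tilde w\|\le C\eps^{-2}X$. So \eqref{scaledM},
\eqref{w} and \eqref{crude} give the analogue of \eqref{usN}:
\[
\|\tilde u_s-(Lv)'\|\le\|(R-\cN)'\|+\theta\|\tilde w\|\le C\zeta X,\qquad
|\dot p|\le C\|\tilde u_s\|\le CX .
\]
Regard $Q$ as a function of $u$ and $p$. Then
\begin{gather*}
\dot Q=-2\la(Lv)',\tilde u_s\ra+\sum_k\dot p_k\,\partial_kQ,\\
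\partial_kQ=-2\la LU_k,v\ra+\la f''(U)U_kv,v\ra=O(\alpha b+b^2)=O(\zeta X).
\end{gather*}
Also $Q\le Cb^2\le C\zeta X$. Therefore, once $\zeta$ is fixed small enough,
\[
\dot Q+C_1Q|\dot p|\le-(2-C\zeta)X^2\le-X^2\le-c\eps^2Q .
\]
This is \eqref{key} with $V=Q$ and $\omega=c\eps^2$. Now Lemma \ref{barrier}(a)
and \eqref{coerM} prove (i), with $c_0=\zeta^2$ and $C_*=\zeta^{-2}$.

(ii) Now \eqref{coerM} holds throughout $\Omega_\rho$. As long as
$\cB\le c_0\eps^4$, Lemma \ref{barrier}(a) gives
\[
Q\le\max\{Q(0),\Gamma\alpha^2\}\le Cc_1\eps^4,\qquad\text{hence}\qquad
\cB\le CQ\le Cc_1\eps^4\le\tfrac12c_0\eps^4
\]
for small $c_1$. Moreover, by \eqref{pM} and \eqref{coerM},
\[
|\dot p|\le C\big(\alpha+\eps^{-1}Q+\eps^{3/2}Q^{1/2}\big)\le C(\alpha+\eps Q^{1/2}).
\]
Thus $u$ is bounded in $H^1$ and $\dot p$ is bounded. By Lemma \ref{coordM}, the
solution and its coordinates continue until $h$ reaches $\partial\Omega_\rho$.
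The last inequality gives the speed in the channel, and with Lemma
\ref{barrier}(b) it gives the bound on $T$.
\end{proof}

\begin{remark}\label{remM}
Theorem 3.2 of \cite{AKT} follows orbits as long as a condition holds that forces
$\mu=o(\eps^{3/2}\delta)$ and $\cB=o(\eps^6)$. Its decay rate is $c\delta$, and its
channel has $\gamma\ge c\eps^{-2}$. All of this is within the range of Theorem
\ref{mainM}. Proposition \ref{velM} improves the bound of
\cite[Theorem 3.1]{AKT}, and hence the explicit speeds derived from it.

The conditions on $\alpha$ in Proposition \ref{velM} and in part (ii) are not
listed in \cite{AKT}, but stronger ones are used there. The construction of the
constant mass manifold in that paper needs $\beta/\eps$ to be small. Its channel
lies in the region $\cB=o(\eps^6)$, where orbits are followed, only if
$\alpha=o(\eps^4)$. For small $\eps$, our conditions hold whenever
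$1/\rho\ge3|\log\eps|$. This includes the usual setting in which $\eps/\rho$ is
bounded below, as in \cite{FLM}. Part (i) needs no relation between $\rho$ and
$\eps$.
\end{remark}

\section{Appendix}

\subsection{Estimates on the states $u^h$}\label{app1}

\begin{proof}[Proof of Lemma \ref{profile}]
Since $|f'|\le2$ on $[-1,1]$, a solution of $g_{zz}=f'(\Phi)g+\varphi$ satisfies
\[
\big|\partial_z\big(\sqrt2|g|+|g_z|\big)\big|\le\sqrt2\big(\sqrt2|g|+|g_z|\big)+|\varphi|
\]
almost everywhere. Apply Gronwall's inequality first to $g=\Phi_a$, where
$\varphi=0$, and then to $g=\Phi_{aa}$, where $\varphi=f''(\Phi)\Phi_a^2$. Higher
derivatives in $z$ are obtained by differentiating the equations. Uniformly for
small $a\ge0$ and all $z$, we find
\[
|\partial_z^m\partial_a^n\Phi|\le Ce^{n\sqrt2|z|},\qquad m\le6,\quad n\le2 .
\]
For $|z|\le\ell/2$, \eqref{period} shows that $a(\ell)e^{\sqrt2|z|}$ is bounded.
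By the mean value theorem for $n=0$, and by the chain rule and \eqref{period} for
$n=1,2$,
\begin{equation}\label{tail}
\big|\partial_z^m\partial_\ell^n\big(\Phi(z,a(\ell))-\Theta(z)\big)\big|
\le Ca(\ell)e^{\sqrt2|z|},\qquad|z|\le\ell/2 .
\end{equation}
The right side is $O(a(\ell)^{1/2})$ in $L^1\cap L^\infty(-\ell/2,\ell/2)$, and
$O(a(\ell))$ for $|z|\le1$. In \eqref{U}, the variables $z$, $\ell_j$ and
$\ell_{j+1}$ are affine functions of $(y,p)$. So \eqref{tail} proves the first
assertion. It also shows that $P=U-\Theta_j$ satisfies $DP=O(\alpha)$ on
$|y-p_j|\le1$.

The residual $R$ vanishes outside these $N$ intervals. On the $j$-th one,
\[
R=P''-\big[f(\Theta_j+P)-f(\Theta_j)\big].
\]
Hence $R$, $R'$, $R''$ and $\partial_kR$ are $O(\alpha)$. Since
$LU_k=-\partial_kR$, this proves \eqref{res}.
\end{proof}

\subsection{The gap estimate for one layer}

\begin{lemma}\label{gap}
There are $c,n_0>0$ such that, for every bounded interval $I\supset(-n_0,n_0)$ and
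every $g\in H^1(I)$ with $\int_Ig\Theta'=0$,
\[
\int_I\big(g'^2+f'(\Theta)g^2\big)\ge c\|g\|_{H^1(I)}^2 .
\]
\end{lemma}

\begin{proof}
Note that $f'(\Theta)=2-3(1-\Theta^2)$. If the claim fails, there are intervals
$I^n\supset(-n,n)$ and functions $g_n$ with
\[
\int_{I^n}(g_n'^2+2g_n^2)=1,\qquad\int_{I^n}g_n\Theta'=0,\qquad
\liminf_n\int_{I^n}3(1-\Theta^2)g_n^2\ge1 .
\]
The $g_n$ are uniformly bounded. A subsequence converges locally uniformly to some
$g\in H^1(\mathbb R)$ with $\int(g'^2+2g^2)\le1$. By dominated convergence,
$\int g\Theta'=0$ and $\int3(1-\Theta^2)g^2\ge1$. Thus $g\ne0$ and, using
$\sqrt2\,\Theta'=1-\Theta^2$,
\[
0\ge\int_{\mathbb R}\big(g'^2+f'(\Theta)g^2\big)
=\int_{\mathbb R}\big(g'+\sqrt2\,\Theta g\big)^2 .
\]
So $g$ is a nonzero multiple of $\Theta'$, which contradicts $\int g\Theta'=0$.
\end{proof}

\end{document}
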